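# Level-rank duality from a sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two theorems of Ostrik and Sun on level-rank duality: the branching rule for $\widehat{\mathfrak{sl}}_n\oplus\widehat{\mathfrak{sl}}_m\subset\widehat{\mathfrak{sl}}_{nm}$ at level one, and the braid-reversing equivalence of the degree zero fusion categories. The branching rule follows from one identity on Fock space, in which the squared norms of the raising operators add up to a count of inversions. The equivalence is then read directly from the multiplication of the vacuum module. No characters, quantum dimensions, fusion rules, categories of modules over an algebra object, or Drinfeld centers are used.

## 1. Introduction

### 1.1 The theorems

Let $P_{n,m}=\{(a_0,\dots,a_{n-1})\in\mathbb Z_{\ge0}^n:\sum a_i=m\}$ be the set of dominant $\widehat{\mathfrak{sl}}_n$-weights of level $m$. Write $L(a)$ for the irreducible module of highest weight $a$. Attach to $a$ the partition
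$$d(a)=(a_1+\dots+a_{n-1},\ a_2+\dots+a_{n-1},\ \dots,\ a_{n-1},\ 0).$$
The *degree* of $a$ is $|d(a)|$ modulo $n$. For $c\in\mathbb Z$, let $P^c_{n,m}$ be the set of weights of degree $c$.

For a partition $\nu$ with at most $m$ parts, each at most $n$, put
$$w(\nu)=(n-\nu_1+\nu_m,\ \nu_1-\nu_2,\ \dots,\ \nu_{m-1}-\nu_m)\in P_{m,n}.$$
Let $\rho(b_0,\dots,b_{m-1})=(b_{m-1},b_0,\dots,b_{m-2})$. For $a\in P_{n,m}^c$ define
$$\tau_c(a)=\rho^{(c-|d(a)|)/n}\,w\big(d(a)^t\big).$$

Let $\mathcal C_{n,m}$ be the braided fusion category whose simple objects are the $L(a)$ with $a\in P_{n,m}$. Let $\mathcal C^0_{n,m}$ be its degree zero fusion subcategory. If $\mathcal D$ has braiding $\beta$, then $\mathcal D^{\rm rev}$ denotes $\mathcal D$ with the braiding $\beta^{\rm rev}_{X,Y}=\beta_{Y,X}^{-1}$.

Let $n,m\ge2$.

**Theorem A** ([OS, Theorem 4.1]). *For $0\le c<nm$, the map $\tau_c:P^c_{n,m}\to P^c_{m,n}$ is a bijection. The level one $\widehat{\mathfrak{sl}}_{nm}$-module $L(\Lambda_c)$ restricts to $\widehat{\mathfrak{sl}}_n\oplus\widehat{\mathfrak{sl}}_m$ as*
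$$L(\Lambda_c)\cong\bigoplus_{a\in P^c_{n,m}}L(a)\boxtimes L(\tau_c(a)).$$

**Theorem B** (the main theorem, [OS, Theorem 5.1]). *There is a braided equivalence $T:\mathcal C^0_{n,m}\to(\mathcal C^0_{m,n})^{\rm rev}$ with $T(L(a))\cong L(\tau_0(a))^*$.*

### 1.2 Previous proofs

The duality was discovered by Frenkel [F]. Forms of the branching rule were proved by Hasegawa [Ha], using character identities, and appear in [ABI, NT]. The rule also belongs to the theory of spin modules of symmetric pairs [CKMP].

Ostrik and Sun, completing an argument of Walton [W], construct the summands from the skew Cauchy formula and the fusion rules of invertible objects. They show that none are missing using Stanley's hook-content formula and the dimension theory of étale algebras.

Recently Hu, Huang, Li and Qi [HHLQ] gave a proof without characters, for all classical affine types. They find the joint highest weight vectors in Fock space by combining classical Howe duality, the Virasoro action and Maya diagrams.

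Ostrik and Sun deduce Theorem B from Theorem A following [DNO, Theorem 3.6]. They embed both categories in a category of modules over an étale algebra, compare Frobenius–Perron dimensions, and compare the braidings in a Drinfeld center. General "mirror equivalence" theorems of this kind are in [FFRS, D, L, CKM]. The version in [CKM] removes the finiteness assumptions and also works through induction to modules over the algebra.

There is a skein-theoretic form of level-rank duality as well [Bl]. To obtain Theorem B from it, one must also identify the skein categories with the affine ones.

### 1.3 What is new

The theorems are known. The contribution is a simpler proof of each step.

1. **Branching.** Lemma 1 produces the joint highest weight vectors and shows at the same time that there are no others. Its proof is the relation $\psi_q\psi_{q'}+\psi_{q'}\psi_q=0$. It replaces the character identities of [Ha], the dimension count of [OS], and the Howe duality and Virasoro analysis of [HHLQ] in type A. Even the classical skew Cauchy formula is not needed.

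2. **Equivalence.** Proposition 3 is a special case of the mirror equivalence theorems, and we prove it directly. The multiplication of the algebra supplies the tensor structure of the functor. Associativity makes the structure maps injective, symmetry between the two categories makes them bijective, and commutativity reverses the braiding.

Several ideas are borrowed. The Fock space and its highest weight monomials are classical [F, Ha, NT]. Lemma 1 is in the tradition of the Casimir computations of Kostant and Parthasarathy [Ko, P], and it is an elementary relative of the equality of Sugawara operators for a conformal embedding. I have not found it in this form in the literature. The functor $H$ of Section 3 appears, for modular categories, in Davydov [D, §2.5]. Using duals to invert the structure maps of a lax monoidal functor is a standard device.

### 1.4 What is assumed

Theorem A uses only the definition of the wedge representation and basic highest weight theory. Theorem B uses two foundational facts about the fusion product, which we take in its vertex-algebraic sense.

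**(F1)** The category $\mathcal C_{n,m}$ of modules over the simple affine vertex operator algebra $U_{n,m}=L(m,0,\dots,0)$ is a braided fusion category, graded by degree [HL, Hu, BK]. This is needed to state Theorem B.

**(F2)** Let $A$ be a vertex operator algebra with one-dimensional weight zero space, containing $U_{n,m}\otimes U_{m,n}$ as a subalgebra with the same conformal vector. Then $A$ is a commutative associative unital algebra in $\mathcal C_{n,m}\boxtimes\mathcal C_{m,n}$. Its multiplication is the morphism corresponding to its vertex operator.

Fact (F2) is one direction of [HKL, Theorem 3.2], with modules over a tensor product described as in [CKM, Theorems 5.2 and 5.5]. It translates the associativity and skew-symmetry of vertex operators into categorical language, and says nothing about how $A$ decomposes. Ostrik and Sun also use it. In addition they use semisimplicity of the category of $A$-modules and a description of its dyslectic objects, which we do not need.

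## 2. The branching rule

In this section we allow all $n,m\ge1$, and put $N=nm$.

### 2.1 Fermions on a cylinder

Label the standard basis of $V=\mathbb C^n\otimes\mathbb C^m\otimes\mathbb C[t^{\pm1}]$ by the points of the cylinder $\Gamma=\mathbb Z^2/\mathbb Z(n,-m)$:
$$(i+rn,\ k+sm)\ \longleftrightarrow\ e_i\otimes e_k\otimes t^{-r-s}\qquad(1\le i\le n,\ 1\le k\le m).$$
Let $S_0\subset\Gamma$ label the vectors with a positive power of $t$. Each of the strips $1\le i\le n$ and $1\le k\le m$ is a fundamental domain for $\Gamma$. In the first strip $S_0$ is given by $k\le0$, and in the second by $i\le0$.

A *state* is a subset $S\subset\Gamma$ that differs from $S_0$ in finitely many points. Its *charge* is $|S\setminus S_0|-|S_0\setminus S|$. The Fock space $\mathcal F$ has an orthonormal basis of semi-infinite wedges $|S\rangle$, one for each state. The operator $\psi_p$ wedges with the basis vector $p$, and its adjoint $\psi_p^*$ removes that vector. These operators all anticommute, except that $\psi_p\psi_p^*+\psi_p^*\psi_p=1$.

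An element of $\mathfrak{gl}_N[t^{\pm1}]$ with matrix $(x_{pq})$ on $V$ acts on $\mathcal F$ by
$$\sum_{p,q}x_{pq}\,\psi_p\psi_q^*,$$
where $\psi_p\psi_p^*$ is replaced by $\psi_p\psi_p^*-1$ for $p\in S_0$. This is the usual level one representation of $\widehat{\mathfrak{gl}}_N$ [KR, Lectures 4, 5, 9]. It preserves charge, and the adjoint of $xt^r$ is $\bar x^{\mathsf T}t^{-r}$. Since $\operatorname{tr}(xy\otimes1)=m\operatorname{tr}(xy)$ for $x,y\in\mathfrak{sl}_n$, and symmetrically for $\mathfrak{sl}_m$, the algebra
$$\mathfrak g=\widehat{\mathfrak{sl}}_n\oplus\widehat{\mathfrak{sl}}_m$$
acts with levels $(m,n)$.

Grade $\mathcal F$ by *energy*: each point of the symmetric difference of $S$ and $S_0$ contributes $|r-\frac12|$, where $t^r$ is its power of $t$. The graded pieces are finite-dimensional, and $xt^r$ lowers energy by $r$.

Let $\Omega_c$ be the space of vectors of charge $c$ killed by the scalar loops $1\cdot t^r$ for all $r>0$. The scalar loops commute with $\widehat{\mathfrak{sl}}_N$, so $\Omega_c$ is a graded $\widehat{\mathfrak{sl}}_N$-module.

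For integers $i<j$ and $k<l$, put
$$E_{ij}=\sum_{k\in\mathbb Z}\psi_{(i,k)}\psi^*_{(j,k)},\qquad F_{kl}=\sum_{i\in\mathbb Z}\psi_{(i,k)}\psi^*_{(i,l)}.$$
If $1\le i,j\le n$ and $i<j+rn$, then $E_{i,j+rn}$ is the action of $(e_{ij}\otimes1)t^r$, where $e_{ij}$ is a matrix unit. The same holds for $F$ in the second factor. So these operators span the same space as the raising operators of $\mathfrak g$ together with the positive scalar loops.

Call a vector *singular* if the raising operators of $\mathfrak g$ kill it. The singular vectors of $\Omega_c$ are therefore exactly the vectors of charge $c$ killed by all $E_{ij}$ and $F_{kl}$.

### 2.2 The identity

A *segment* is an ordered pair $\big((i,k),(j,k)\big)$ with $i<j$, or $\big((i,k),(i,l)\big)$ with $k<l$. A *rectangle* is a set $\{i,j\}\times\{k,l\}\subset\mathbb Z^2$ with $i<j$ and $k<l$. We take segments and rectangles modulo translation by $(n,-m)$. Each has exactly one representative with $1\le i\le n$, and exactly one with $1\le k\le m$.

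Let $\operatorname{inv}(S)$ be the number of segments $(p,q)$ with $p\notin S$ and $q\in S$.

This number is finite. Indeed, the height $h(i,k)=mi+nk$ is well defined on $\Gamma$, has finite fibres, and increases strictly along segments. It is bounded above on $S$ and bounded below on the complement of $S$.

**Lemma 1.** *For every $v=\sum_Sv_S|S\rangle\in\mathcal F$,*
$$\sum_{\substack{1\le i\le n\\ j>i}}\|E_{ij}v\|^2+\sum_{\substack{1\le k\le m\\ l>k}}\|F_{kl}v\|^2=\sum_S\operatorname{inv}(S)\,|v_S|^2 .$$

*Proof.* Only finitely many segments $(p,q)$ have $\psi_p\psi_q^*v\ne0$, so all sums are finite. Expand the left side.

There is one square term for each segment $(p,q)$, namely
$$\|\psi_p\psi_q^*v\|^2=\sum_{S:\ p\notin S,\ q\in S}|v_S|^2 .$$
These terms add up to the right side.

The cross terms of each of the two sums are indexed by rectangles. Take a rectangle with corners
$$p=(i,k),\qquad q=(j,k),\qquad q'=(i,l),\qquad p'=(j,l).$$
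Its contributions from $E_{ij}$ and from $F_{kl}$ add up to twice the real part of
$$\langle\psi_p\psi_q^*v,\ \psi_{q'}\psi_{p'}^*v\rangle+\langle\psi_p\psi_{q'}^*v,\ \psi_q\psi_{p'}^*v\rangle
=\big\langle v,\ (\psi_q\psi_p^*\psi_{q'}+\psi_{q'}\psi_p^*\psi_q)\,\psi_{p'}^*v\big\rangle .$$
In $\Gamma$ the point $p$ differs from $q$ and $q'$, because it has smaller height. Hence
$$\psi_q\psi_p^*\psi_{q'}+\psi_{q'}\psi_p^*\psi_q=-\psi_p^*(\psi_q\psi_{q'}+\psi_{q'}\psi_q)=0 .$$
This holds even if $q=q'$ in $\Gamma$. So the cross terms cancel. $\square$

Call a state $S$ a *diagram* if $\operatorname{inv}(S)=0$, that is, if $S$ is closed under decreasing either coordinate. Lemma 1 gives at once:

> **The vectors $|S\rangle$, for $S$ a diagram of charge $c$, form a basis of the singular vectors of $\Omega_c$.**

### 2.3 Reading off the weights

**Proposition 2.** *For all $n,m\ge1$ and $c\in\mathbb Z$, the map $\tau_c:P^c_{n,m}\to P^c_{m,n}$ is a bijection, and*
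$$\Omega_c\cong\bigoplus_{a\in P^c_{n,m}}L(a)\boxtimes L(\tau_c(a)).$$
*For $\mathfrak{sl}_1=0$, the corresponding factor is $\mathbb C$.*

*Proof.* For a diagram $S$, put
$$\lambda_i=\max\{k:(i,k)\in S\},\qquad \nu_k=\max\{i:(i,k)\in S\}.$$
The map $S\mapsto\lambda$ identifies diagrams with weakly decreasing integer sequences $(\lambda_i)_{i\in\mathbb Z}$ satisfying $\lambda_{i+n}=\lambda_i-m$. Symmetrically, $\nu_{k+m}=\nu_k-n$.

On $|S\rangle$, the matrix $e_{ii}\otimes1$ acts by $\lambda_i$ for $1\le i\le n$, and $1\otimes e_{kk}$ acts by $\nu_k$ for $1\le k\le m$. So the charge is $\lambda_1+\dots+\lambda_n$, and the $\mathfrak g$-weight $(a,b)$ is given by
$$a_i=\lambda_i-\lambda_{i+1}\quad(0\le i<n),\qquad b_k=\nu_k-\nu_{k+1}\quad(0\le k<m).$$

The diagrams with a given $a\in P_{n,m}$ are those with
$$(\lambda_1,\dots,\lambda_n)=d(a)+(r,\dots,r),\qquad r\in\mathbb Z.$$
Such a diagram has charge $|d(a)|+rn$. Hence $S\mapsto a$ is a bijection from diagrams of charge $c$ to $P^c_{n,m}$. By symmetry, $S\mapsto b$ is a bijection from the same set to $P^c_{m,n}$.

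If $r=0$, then $S$ is the union of $S_0$ with the Young diagram of $d(a)$, placed in the box $[1,n]\times[1,m]$. Thus $(\nu_1,\dots,\nu_m)=d(a)^t$ and $b=w(d(a)^t)$. Increasing $r$ by one translates $S$ by $(0,1)$. This replaces $\nu_k$ by $\nu_{k-1}$, and so replaces $b$ by $\rho(b)$. Therefore $b=\tau_c(a)$ in charge $c$, and $\tau_c$ is a bijection.

Each such $|S\rangle$ generates a highest weight $\mathfrak g$-module with a positive definite contravariant form. This module is therefore irreducible, so it is $L(a)\boxtimes L(\tau_c(a))$. These modules are pairwise non-isomorphic, so their sum $M\subset\Omega_c$ is direct.

Finally, $\Omega_c=M\oplus M^\perp$ as graded $\mathfrak g$-modules. If $M^\perp$ were nonzero, its lowest energy part would be a finite-dimensional $\mathfrak{sl}_n\oplus\mathfrak{sl}_m$-module killed by all positive modes. It would then contain a nonzero singular vector. But all singular vectors lie in $M$. So $M=\Omega_c$. $\square$

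**Proof of Theorem A.** The $\widehat{\mathfrak{sl}}_N$-module $\Omega_c$ does not depend on the factorization $N=nm$. Since $P^c_{N,1}=\{\Lambda_c\}$, Proposition 2 for the pair $(N,1)$ gives $\Omega_c\cong L(\Lambda_c)$. Proposition 2 for the pair $(n,m)$ is then the theorem. $\square$

## 3. From the multiplication to the equivalence

We suppress associativity and unit constraints. A *left ideal* of an algebra $(A,\mu)$ is a subobject $I$ with $\mu(A\otimes I)\subset I$.

**Proposition 3.** *Let $\mathcal C$ and $\mathcal D$ be braided fusion categories. Let $(X_s)$ and $(Y_s)$ list their simple objects without repetition, over the same index set, with $X_0=\mathbf 1$ and $Y_0=\mathbf 1$. Suppose that*
$$A=\bigoplus_sA_s,\qquad A_s=X_s\boxtimes Y_s,$$
*is a commutative associative unital algebra in $\mathcal C\boxtimes\mathcal D$ whose only left ideals are $0$ and $A$. Then there is a braided equivalence $T:\mathcal C\to\mathcal D^{\rm rev}$ with $T(X_s)\cong Y_s^*$.*

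*Proof.* **Step 1: the functor.** Define a contravariant functor $H:\mathcal C\to\mathcal D$ by
$$HX=\bigoplus_s\operatorname{Hom}(X,X_s)\otimes Y_s .$$
It sends $X_s$ to $Y_s$, so it is an anti-equivalence of semisimple linear categories. There is a natural bijection
$$\operatorname{Hom}(Y,HX)\cong\operatorname{Hom}(X\boxtimes Y,A),\tag{1}$$
since both sides equal $\bigoplus_s\operatorname{Hom}(X,X_s)\otimes\operatorname{Hom}(Y,Y_s)$.

Let $u_X:X\boxtimes HX\to A$ correspond to the identity of $HX$. Thus $u_{X_s}$ is the inclusion of $A_s$. Identify $H\mathbf 1$ with $\mathbf 1$ so that $u_{\mathbf 1}$ is the unit of $A$. Let
$$J_{X,X'}:HX\otimes HX'\to H(X\otimes X')$$
be the natural morphism corresponding under (1) to $\mu\circ(u_X\otimes u_{X'})$.

Under (1), the unit, associativity and commutativity axioms of $A$ become
$$J_{\mathbf 1,X}=J_{X,\mathbf 1}=1_{HX},\tag{2}$$
$$J_{X\otimes X',X''}\circ(J_{X,X'}\otimes1)=J_{X,X'\otimes X''}\circ(1\otimes J_{X',X''}),\tag{3}$$
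$$J_{X,X'}=H(\beta_{X,X'})\circ J_{X',X}\circ\beta_{HX,HX'}.\tag{4}$$
Indeed, both sides of (3) correspond to the triple product of $u_X,u_{X'},u_{X''}$. The right side of (4) corresponds to
$$\mu\circ(u_{X'}\otimes u_X)\circ(\beta_{X,X'}\boxtimes\beta_{HX,HX'})=\mu\circ\beta_{A,A}\circ(u_X\otimes u_{X'}),$$
and $\mu\circ\beta_{A,A}=\mu$.

**Step 2: $J$ is invertible.** Fix $X=X_s$. The image $\mu(A\otimes A_s)$ is a left ideal containing $A_s$, so it equals $A$. Hence some component $A_r\otimes A_s\to A_0$ of $\mu$ is nonzero.

Put $Z=X_r$. By semisimplicity there is a morphism $g:\mathbf 1\to Z\otimes X$ with $\mu\circ(u_Z\otimes u_X)\circ(g\boxtimes1)\neq0$. By (1), this says that
$$e=H(g)\circ J_{Z,X}:\ HZ\otimes HX\to\mathbf 1$$
is nonzero. Since $HZ$ and $HX$ are simple, $e$ identifies $HZ$ with the dual of $HX$.

By (2), (3) and naturality, for every $X'$ we have
$$H(g\otimes1_{X'})\circ J_{Z,X\otimes X'}\circ(1_{HZ}\otimes J_{X,X'})=e\otimes1_{HX'}.$$
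Suppose that $f:Y\to HX\otimes HX'$ satisfies $J_{X,X'}\circ f=0$. Then $(e\otimes1)\circ(1\otimes f)=0$. But $f\mapsto(e\otimes1)\circ(1\otimes f)$ is the duality bijection
$$\operatorname{Hom}(Y,HX\otimes HX')\cong\operatorname{Hom}(HZ\otimes Y,HX').$$
So $f=0$, and $J_{X,X'}$ is a monomorphism.

As $H$ preserves length, we get
$$\operatorname{length}(Y_s\otimes Y_{s'})\le\operatorname{length}(X_s\otimes X_{s'})$$
for all $s,s'$. The hypotheses are symmetric in $\mathcal C$ and $\mathcal D$, so the reverse inequality also holds. Thus $J$ is invertible on pairs of simple objects, and by additivity on all pairs.

**Step 3: dualize.** Put $TX=(HX)^*$. This is a covariant equivalence with $TX_s\cong Y_s^*$. Using $(Y\otimes Y')^*=Y'^*\otimes Y^*$, define isomorphisms
$$K_{X,X'}=\beta_{TX',TX}\circ J_{X,X'}^*:\ T(X\otimes X')\to TX\otimes TX'.$$
By (2) and (3), the maps $J^*$ make $T$ monoidal for the opposite tensor product on $\mathcal D$. By the hexagon axioms, the braiding identifies the opposite tensor product monoidally with the given one. So $K$ is a monoidal structure on $T$.

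Take the dual of (4), and use the standard identity $(\beta_{Y,Y'})^*=\beta_{Y^*,Y'^*}$. This gives $J_{X,X'}^*=K_{X',X}\circ T(\beta_{X,X'})$, that is,
$$K_{X',X}\circ T(\beta_{X,X'})=\beta_{TX',TX}^{-1}\circ K_{X,X'}.$$
This is exactly the statement that $T:\mathcal C\to\mathcal D^{\rm rev}$ is braided. $\square$

## 4. Proof of Theorem B

Let $A=L(\Lambda_0)$ be the level one vertex operator algebra of $\mathfrak{sl}_{nm}$, with vacuum vector $|0\rangle$. By Theorem A,
$$A\cong\bigoplus_{a\in P^0_{n,m}}L(a)\boxtimes L(\tau_0(a)).\tag{5}$$
Every simple object of $\mathcal C^0_{n,m}$, and every simple object of $\mathcal C^0_{m,n}$, occurs exactly once as a factor. The summand generated by $|0\rangle$ is the vertex subalgebra $U_{n,m}\otimes U_{m,n}$.

It is well known that this subalgebra has the same conformal vector as $A$, and this also follows from (5). Let $\omega$ and $\omega'$ be the two Sugawara vectors. For $x\in\mathfrak{sl}_n\oplus\mathfrak{sl}_m$ and $r\ge0$, the operator $xt^r$ sends each of them to $r\,xt^{r-2}|0\rangle$. So $\omega-\omega'$ is singular, with the same $\mathfrak g$-weight as $|0\rangle$. By (5) it is a multiple of $|0\rangle$. It has conformal weight two, so it is zero.

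By (F2) and (5), $A$ is a commutative algebra in $\mathcal C^0_{n,m}\boxtimes\mathcal C^0_{m,n}$. A left ideal is stable under all modes of the vertex operators of $A$, and in particular under $\widehat{\mathfrak{sl}}_{nm}$. Since $L(\Lambda_0)$ is irreducible, the only left ideals are $0$ and $A$.

Proposition 3 now gives a braided equivalence $T:\mathcal C^0_{n,m}\to(\mathcal C^0_{m,n})^{\rm rev}$ with $T(L(a))\cong L(\tau_0(a))^*$. $\square$
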